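\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqb}{\overline{\mathbb{F}}_q}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\newcommand{\Kis}{K_\infty^{\mathrm{sep}}}
\newcommand{\Fs}{F^{\mathrm{sep}}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\Ga}{\mathbb{G}_a}
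\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{tr.deg}

\title[Hyperderivatives of periods of $t$-motives]
{On algebraic relations among hyperderivatives of periods of arbitrary $t$-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a finiteness theorem for the algebraic relations among hyperderivatives of periods in characteristic $p$. For any finitely many periods of $t$-motives there is a power $N$ of $p$ such that all these relations follow from those of order less than $N$, and the transcendence degree grows exactly linearly along the multiples of $N$. The same growth law holds for the Taylor coefficients of any rigid analytic trivialization, which covers Anderson-Thakur series of arbitrary indices. In particular, the hyperderivatives of any transcendental period, such as any of Thakur's multiple zeta values, generate a field of infinite transcendence degree. The proof shows that the $t$-motivic Galois groups of prolongations always stabilize. We also compute their dimensions for a large class of reductive Galois groups.
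\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $q$ be a power of a prime $p$. We put $A=\Fq[\theta]$, $K=\Fq(\theta)$ and $K_\infty=\Fq((1/\theta))$, and write $\mathbb{C}_\infty$ for the completed algebraic closure of $K_\infty$. To an index $\mathbf{s}=(s_1,\dots,s_r)$ Thakur \cite{Tha} attached the multiple zeta value (MZV)
\[
\zeta_A(\mathbf{s})=\sum_{\substack{a_1,\dots,a_r\in A\text{ monic}\\ \deg a_1>\cdots>\deg a_r}}a_1^{-s_1}\cdots a_r^{-s_r}\in K_\infty .
\]
Up to an explicit factor, it is the value at $t=\theta$ of the Anderson-Thakur series $\zeta_A^{\mathrm{AT}}(\mathbf{s})$. These series, multiplied by powers of the function $\Omega$ which gives the Carlitz period $\tilde\pi$, are entries of rigid analytic trivializations of $t$-motives \cite{AT}. Much is now known about the values themselves. They are transcendental \cite{Cha}, their linear relations have been determined \cite{CCM,IKLNP}, and the algebra which they generate is studied in \cite{Lai}.

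Matsuzuki \cite{Mat} considered the higher Taylor coefficients at $t=\theta$. The main theorem of that paper says that the Taylor coefficients of $\Omega$ and of the Anderson-Thakur series of all subsequences of $\mathbf{s}$ are algebraically independent, provided that the $s_i$ are distinct and divisible by neither $p$ nor $q-1$. It is also shown there that relations appear when the condition on $p$ is dropped.

This belongs to a general problem. The field $\Kis$ carries the hyperderivatives $\partial_\theta^{(j)}$, and the Taylor coefficients of a rigid analytic trivialization generate the same fields as the hyperderivatives of its periods. Namoijam and Papanikolas \cite[Question 1]{NP} ask to what extent the algebraic relations among these numbers can be determined for a general $t$-module. After work of Denis and Brownawell \cite{Den,BrD}, the question was answered for the Carlitz period by Maurischat \cite{Mau18,Mau22} and for a single Drinfeld module by Namoijam \cite{Nam}. There are related results for Carlitz polylogarithms \cite{GM} and for tensor powers of rank one Drinfeld modules \cite{GHT}. The most general result that we know is due to Maurischat and Namoijam \cite{MN}. They prove that each new order of differentiation raises the transcendence degree by the dimension of the $t$-motivic Galois group, assuming that a $\mathfrak{p}$-adic Galois representation has open image in that group.

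Two phenomena make the general case difficult. First, that assumption can fail, and so can the conclusion: one has $\partial_\theta^{(1)}(\tilde\pi^p)=0$, and Example \ref{ex:Drinfeld} exhibits a less visible failure. Second, relations among hyperderivatives need not be finitely generated. If $y\in\mathbb{Z}_p\setminus\mathbb{Q}$, the transcendental number $(1+1/\theta)^y$ satisfies a new relation in every order $p^e$. We show that this never happens for periods.

\subsection{The statements of the main results}
Let $\TT$ be the Tate algebra over $\mathbb{C}_\infty$ in the variable $t$, and let $f^{(n)}$ be the series obtained by raising the coefficients of $f$ to the power $q^n$. We call $(\Phi,\Psi)$ an \emph{admissible pair} if
\[
\Phi\in\Mat_r(\Kb[t]),\quad \det\Phi\in\Kb^\times(t-\theta)^{\mathbb{Z}_{\ge0}},\quad \Psi\in\GL_r(\TT),\quad \Psi^{(-1)}=\Phi\Psi .
\]
The entries of $\Psi$ are then entire \cite[Proposition 3.1.3]{ABP}. Let $\cP$ be the algebraic closure in $\mathbb{C}_\infty$ of the field generated over $K$ by the entries of $\Psi(\theta)$ for all admissible pairs. We call its elements \emph{periods}. They include all MZV's, and the coordinates of periods, quasi-periods and logarithms of algebraic points of uniformizable abelian, $A$-finite $t$-modules over $\Kb$ (see \cite{AT,NP}).

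\begin{MainTheorem}\label{thmA}
Let $(\Phi,\Psi)$ be any admissible pair, and write $\Psi=\sum_j\alpha_j(t-\theta)^j$. There are a power $N$ of $p$ and an integer $d$ such that
\[
\trdeg_{\Kb}\Kb(\alpha_j\mid j<nN)=nd\qquad\text{for all }n\ge1 .
\]
\end{MainTheorem}

This applies to $\Omega$ together with the Anderson-Thakur series of any finite set of indices closed under taking consecutive subindices. In the situation of \cite{Mat} one has $N=1$ and $d=2^r$.

Our principal result concerns an arbitrary tuple $\omega=(\omega_1,\dots,\omega_m)$ of periods, which need not fill out a period matrix. We take it in $\Kis$, where hyperderivatives are defined. Every period has a $p^e$-th power in this field. A \emph{hyperdifferential polynomial} is a polynomial over $\Ks$ in variables standing for the $\partial_\theta^{(j)}\omega_i$, and a \emph{relation} is one which vanishes at $\omega$.

\begin{MainTheorem}\label{thmB}
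Let $\omega_1,\dots,\omega_m\in\cP\cap\Kis$. There are a power $N$ of $p$ and an integer $d$ with the following properties.
\begin{enumerate}
\item For all $n\ge1$ we have $\trdeg_K K(\partial_\theta^{(j)}\omega_i\mid i\le m,\ j<nN)=nd$.
\item Write $\omega_i=\sum_{l<N}\theta^l\omega_{i,l}^N$ with $\omega_{i,l}\in\Kis$. One can choose $z_1,\dots,z_d$ among the $\omega_{i,l}$ so that the $\partial_\theta^{(j)}z_a$ $(a\le d,\ j\ge0)$ are algebraically independent over $K$, and all hyperderivatives of the $\omega_i$ are algebraic over the field which they generate over $K$.
\item There are finitely many relations of order $<N$, and a hyperdifferential polynomial $s$ of order $<N$ with $s(\omega)\ne0$, such that every relation, multiplied by a power of $s$, lies in the ideal generated by these relations and their hyperderivatives.
\end{enumerate}
\end{MainTheorem}

The case $m=1$ gives an analogue of H\"older's theorem for all periods.

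\begin{MainCorollary}\label{corC}
Let $\omega\in\Kis$ be a transcendental period, for instance any MZV. Then its hyperderivatives generate a field of infinite transcendence degree over $K$. If $\omega=\sum c_n\theta^n\in K_\infty$, there is a residue class modulo some $p^e$ with the following property: for every $b\ge0$, the sums of $c_n\theta^n$ over its $p^b$ subclasses modulo $p^{e+b}$ are algebraically independent over $K$.
\end{MainCorollary}

\begin{MainCorollary}\label{corD}
Let $\eta$ be a finite tuple in $\Kis$ whose hyperderivatives generate a field of finite transcendence degree over $K$. Then $\trdeg_{\cP}\cP(\eta)=\trdeg_KK(\eta)$. In particular, the following numbers are transcendental over $\cP$: the powers $(1+1/\theta)^y$ with $y\in\mathbb{Z}_p\setminus\mathbb{Q}$, and the Tate parameters of elliptic curves over $K$ with split multiplicative reduction at $\infty$.
\end{MainCorollary}

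The transcendence of these numbers over $K$ is due to Mend\`es France and van der Poorten \cite{MvdP} and to Voloch \cite{Vol}, respectively.

We give no bound for $N$ in general. For a large class of reductive Galois groups, Theorem \ref{thm:reductive} computes the integers $N$ and $d$ of Theorem \ref{thmA} from the Hodge cocharacter. It covers all tori and all finite families of Drinfeld modules over $\Ks$, with no assumption on Galois representations.

\subsection{Outline of the paper}
In Section \ref{sec:prelim} we recall Papanikolas' theory and express the Galois groups of prolongations through Weil restriction to $\Fq(t^N)$. Section \ref{sec:stable} is pure group theory. It introduces stable subgroups and gives a criterion for a nilpotent group to be stable. In Section \ref{sec:comm} we verify this criterion for $t$-motives by studying poles. In Section \ref{sec:general} we reduce the general case to the nilpotent one and deduce the transcendence results.

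Several ideas are borrowed. The closures of Section \ref{sec:stable} are standard in the model theory of separably closed fields \cite{Del,BD}. The degree estimate in Lemma \ref{lem:generated} is the contraction argument of Christol \cite{Chr} and Anderson \cite{And}. Lemma \ref{lem:algebra} is modelled on Pink's use of fields of definition in \cite{Pink}. In characteristic zero, hypertranscendence is approached in a similar spirit in \cite{Cas,HS}.

\section{Pre-$t$-motives and their prolongations}\label{sec:prelim}

The letters $N$ and $N'$ always denote powers of $p$, including $1$. For a domain $E$ of characteristic $p$, we write $E_N$ for its subring of $N$-th powers.

Let $E$ be a field with $p$-basis $x$, that is, $E=E_p(x)\ne E_p$. Every $a\in E$ is uniquely $\sum_{l<N}x^la_l$ with $a_l\in E_N$, and we call the $a_l$ its \emph{coordinates of level $N$}. The hyperderivatives with respect to $x$ are given by
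\begin{equation}\label{eq:hyper}
\partial^{(j)}a=\sum_{l<N}\binom{l}{j}x^{l-j}a_l\qquad(j<N).
\end{equation}
This system is unitriangular, so the $a_l$ and the $\partial^{(j)}a$ with $j<N$ have the same span over $\mathbb{F}_p(x)$.

All varieties and algebraic groups below are affine, unless stated otherwise. We write $R_N$ for Weil restriction from $E$ to $E_N$, and use the following facts \cite[\S A.5]{CGP}. The functor $R_N$ preserves immersions and kernels. If $X$ is smooth and geometrically irreducible, so is $R_NX$, and $\dim R_NX=N\dim X$. If $H$ is a smooth group, the natural map $(R_NH)_E\to H$ is surjective with unipotent kernel.

\subsection{Papanikolas' theory}
Put $F=\Fq(t)$ and $k=\Kb(t)$, and let $\LL$ be the fraction field of $\TT$. These three fields have $p$-basis $t$. The automorphism $\sigma f=f^{(-1)}$ of $\LL$ has fixed field $F$.

For brevity, a \emph{motive} means a rigid analytically trivial pre-$t$-motive \cite{Pap}. It is a $k$-vector space $M$ with a $\sigma$-semilinear bijection, whose matrix $\Phi\in\GL_r(k)$ admits a \emph{trivialization} $\Psi\in\GL_r(\LL)$ with $\sigma\Psi=\Phi\Psi$. Put $\BB=\LL\otimes_k\LL$ and
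\[
\gamma_\Psi=(\Psi\otimes1)^{-1}(1\otimes\Psi)\in\GL_r(\BB).
\]
This matrix is fixed by $\sigma\otimes\sigma$. The \emph{$t$-motivic Galois group} $G=\Gamma_M$ is the smallest closed $F$-subscheme of $\GL_r$ having $\gamma_\Psi$ as a point. We often use that $g\in\LL$ lies in $k$ if and only if $g\otimes1=1\otimes g$.

\begin{Theorem}[{\cite[\S\S4.2--4.5 and Theorem 5.2.2]{Pap}}]\label{thm:Pap}
The scheme $G$ is a smooth connected group of dimension $\trdeg_kk(\Psi)$, and $\Spec k[\Psi,1/\det\Psi]$ is a right torsor under $G_k$. The Tannakian category generated by $M$ is equivalent to the category of representations of $G$. If $(\Phi,\Psi)$ is admissible, then $\trdeg_{\Kb}\Kb(\Psi(\theta))=\dim G$.
\end{Theorem}

\begin{Lemma}\label{lem:push}
Let $\psi:G\to H$ be a homomorphism over $F$, where $H\subset\GL_s$ is a vector group or a connected reductive group. There is a motive $\psi(M)$ with matrix $\Phi'\in H(k)$ and trivialization $\Psi'\in H(\LL)$ such that $\gamma_{\Psi'}=\psi(\gamma_\Psi)$. It is unique up to isomorphism, and its Galois group is $\psi(G)$.
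\end{Lemma}

\begin{proof}
We have $H^1(k,H)=1$. For reductive $H$ this follows from Tsen's theorem and \cite[\S8.6]{BS}. Hence the torsor of Theorem \ref{thm:Pap} has a $\psi$-equivariant $k$-morphism to $H$. Let $\Psi'$ be the image of $\Psi$. Then $\gamma_{\Psi'}=\psi(\gamma_\Psi)$. As this is fixed by $\sigma\otimes\sigma$, the matrix $\Phi'=\sigma(\Psi')\Psi'^{-1}$ satisfies $\Phi'\otimes1=1\otimes\Phi'$, so it lies in $H(k)$. In the same way, $\gamma_{\Psi''}=\gamma_{\Psi'}$ implies $\Psi''\Psi'^{-1}\in\GL_s(k)$. The last assertion follows from the definition of the Galois group.
\end{proof}

The motive $\psi(M)$ is the object corresponding to $\psi$ under Tannakian duality.

\subsection{Prolongations and Weil restrictions}
Frobenius identifies $(F,k,\LL,\sigma)$ with $(F_N,k_N,\LL_N,\sigma)$. So every statement about motives also holds over the latter fields, where we speak of \emph{motives of level $N$}. Regarding $M$ as a vector space over $k_N$, we obtain a motive $M_N$ of level $N$. Let $G_N=G_N(M)$ be its Galois group, a smooth connected group over $F_N$.

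Since $\BB=F\otimes_{F_N}(\LL_N\otimes_{k_N}\LL_N)$, the matrix $\gamma_\Psi$ is a point of $R_N\GL_r$ with values in $\LL_N\otimes_{k_N}\LL_N$. The group $G_N$ is the smallest closed subscheme of $R_N\GL_r$ containing this point. This description shows that
\begin{equation}\label{eq:tower}
G_{NN'}\subset R_{N'}G_N,\qquad (G_{NN'})_{F_N}\to G_N\text{ is surjective},
\end{equation}
and that
\begin{equation}\label{eq:functor}
G_N(\psi(M))=(R_N\psi)(G_N(M)).
\end{equation}

The prolongation $\rho_nM$ of \cite{Mau18} is defined by the block triangular matrices $\rho_n\Phi$ and $\rho_n\Psi$ whose $(i,j)$-blocks are $\partial_t^{(i-j)}\Phi$ and $\partial_t^{(i-j)}\Psi$ for $0\le j\le i\le n$. This pair is admissible if $(\Phi,\Psi)$ is. By \eqref{eq:hyper} and Theorem \ref{thm:Pap},
\begin{equation}\label{eq:dim}
\dim G_N=\trdeg_kk(\partial_t^{(j)}\Psi\mid j<N)=\dim\Gamma_{\rho_{N-1}M}.
\end{equation}
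Thus the inclusion in \eqref{eq:tower} corresponds to the upper bound of \cite{MN}. Our aim is to prove that it is an equality for all large $N$.

\section{Stable subgroups over separably closed fields}\label{sec:stable}

In this section $\UU$ is a separably closed field with $p$-basis $t$.

\subsection{Stable sets}

\begin{Definition}
For a subset $S\subset X(\UU)=(R_NX)(\UU_N)$, let $Z_N(S)$ be its Zariski closure in $R_NX$, and put $d_N(S)=\dim Z_N(S)$. We call $S$ \emph{stable} if $d_N(S)/N$ is constant for large $N$. Two subsets are \emph{equivalent} if their closures $Z_N$ agree for all large $N$, and hence for all $N$.
\end{Definition}

Morphisms preserve equivalence, and equivalent subsets of a group generate equivalent subgroups. Stability is not affected by \emph{raising the level}, that is, by replacing $\UU$ and $X$ with $\UU_N$ and $R_NX$. If $X$ is smooth and irreducible, then $Z_N(X(\UU))=R_NX$, so $X(\UU)$ is stable.

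For a subgroup $\Pi$, the $Z_N(\Pi)$ are smooth groups. We call $\Pi$ \emph{connected} if they are all connected. If $\Pi$ is connected and stable, then $Z_{NN'}(\Pi)=R_{N'}Z_N(\Pi)$ for large $N$ and all $N'$, so $\Pi$ is equivalent to $Z_N(\Pi)(\UU_N)$.

\begin{Lemma}\label{lem:image}
If $\varphi:X\to Y$ is a morphism and $X(\UU)\ne\emptyset$, then $\varphi(X(\UU))$ is stable.
\end{Lemma}

\begin{proof}
Define functions $\lambda_l$ on $\UU$ by $a=\sum_{l<p}t^l\lambda_l(a)^p$. The field $\UU$ has quantifier elimination in the language of rings enlarged by $t$ and the $\lambda_l$ \cite{Del}. Every equation in this language amounts to polynomial equations in the coordinates of some level. Hence $\varphi(X(\UU))$ is the set of $\UU_N$-points of a constructible subset of $R_NY$ for some $N$.

A variety with dense rational points is generically smooth. So by noetherian induction our set is a finite union of sets $Y_j(\UU_N)$, where the $Y_j\subset R_NY$ are smooth, irreducible, affine and locally closed. Its $d_{NN'}$ is therefore $N'\max_j\dim Y_j$.
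\end{proof}

\begin{Lemma}\label{lem:ext}
Let $\Pi'$ be a normal subgroup of $\Pi$ with $d_N(\Pi')=Nd_1(\Pi')$ for all $N$, and let $\pi:Z_1(\Pi)\to Z_1(\Pi)/Z_1(\Pi')$ be the projection. Then
\[
d_N(\Pi)=Nd_1(\Pi')+d_N(\pi(\Pi)).
\]
\end{Lemma}

\begin{proof}
The kernel of the surjection $Z_N(\Pi)\to Z_N(\pi(\Pi))$ lies between $Z_N(\Pi')$ and $R_NZ_1(\Pi')$. Both have dimension $Nd_1(\Pi')$.
\end{proof}

Thus, in proving that $\Pi$ is stable, we may \emph{divide by} any stable normal subgroup $\Pi'$: we raise the level until Lemma \ref{lem:ext} applies, and pass to $\pi(\Pi)$.

\subsection{Nilpotent groups}

\begin{Definition}
Let $E\subset\UU$ be a subfield with $p$-basis $t$. A connected subgroup $\Pi$ is \emph{good over $E$} if, for every $N$, the group $Z_N(\Pi)$ is defined over $E_N$ and the following two conditions hold.
\begin{itemize}
\item[(A)] For every $E_N$-homomorphism $\psi:Z_N(\Pi)\to\Ga^m$, the group $\psi(\Pi)$ is stable.
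\item[(T)] For every $E_N$-homomorphism $\psi$ from $Z_N(\Pi)$ onto a torus $T$, there is $n\ge1$ such that all the closures of $\psi(\Pi)$ contain $[n]T(\UU_N)$.
\end{itemize}
Here $[n]$ is the $n$-th power map.
\end{Definition}

Goodness depends only on the equivalence class of $\Pi$. It is preserved by raising the level and by taking images under homomorphisms of $Z_N(\Pi)$ defined over $E_N$.

\begin{Lemma}\label{lem:generated}
Let $X$ be a smooth irreducible variety, $x_0\in X(\UU)$, and $\varphi:X\to H$ a morphism to an algebraic group with $\varphi(x_0)=1$. Assume that $H$ is unipotent or that $X$ is open in an affine space. Then the subgroup $\Pi$ generated by $\varphi(X(\UU))$ is good over $\UU$.
\end{Lemma}

\begin{proof}
The group $Z_N(\Pi)$ is generated by the image of the irreducible variety $R_NX$. This image contains $1$, so $Z_N(\Pi)$ is connected. Replacing $\varphi$ with $\psi\circ R_N\varphi$, we need only consider the following two cases.

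(A) Suppose that $H=\Ga^m$. We show that $\Pi$ is stable. Shrinking $X$ around $x_0$ replaces $\Pi$ by an equivalent group, so we may assume that $X=\Spec B$ has \'etale coordinates $x_1,\dots,x_n$. Then the monomials $t^lx^\alpha$ with all exponents $<p$ form a basis of $B$ over $B_p$, and the kernel of $d:B\to\Omega_{B/\UU}$ is $\bigoplus_{l<p}t^lB_p$. Let $\lambda_l(h)^p$ be the coefficient of $t^l$ in $h\in B$. The maps $\lambda_l$ are additive and satisfy $\lambda_l(a^ph)=a\lambda_l(h)$.

Filter $B$ by the degree in a finite set $y$ of algebra generators. The space $B_{\le D}$ is additively spanned by elements $a^pt^jy^\beta$, where $a\in B_{\le D/p}$ and all exponents in $t^jy^\beta$ are $<p$. Hence $\lambda_l(B_{\le D})\subset B_{\le D/p+c}$ for a constant $c$. For large $D$, the finite-dimensional space $W=\{h\in B_{\le D}\mid h(x_0)=0\}$ therefore contains the components of $\varphi$ and has the following property:
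\[
h\in W,\ dh=0\quad\Longrightarrow\quad h=\sum_{l<p}t^lh_l^p\ \text{ with all }h_l\in W .
\]
Here $h_l(x_0)=0$ because $t$ is a $p$-basis of $\UU$.

Let $g:X\to W^\vee$ be the evaluation map, $\Pi_1$ the group generated by $g(X(\UU))$, and $H_1=Z_1(\Pi_1)$. Suppose that $h\in W$, viewed as a linear form on $W^\vee$, kills the tangent images of $g$ at all $\UU$-points. Then $dh=0$. The additive polynomial $h-\sum t^lh_l^p$ on $W^\vee$ vanishes on $g(X)$, hence on $H_1$, and its differential is $h$. Thus $h$ kills $\Lie H_1$. It follows that finitely many tangent images of $g$ span $\Lie H_1$, so some sum map $X^e\to H_1$ is smooth on a nonempty open set. As $\UU$ is separably closed, $\Pi_1$ contains all $\UU$-points of a dense open subset of $H_1$. Hence $\Pi_1=H_1(\UU)$. Now $\Pi$ is a linear image of $\Pi_1$, and it is stable by Lemma \ref{lem:image}.

(T) This condition is empty for unipotent groups. So suppose that $X$ is open in an affine space and that $\Pi$ is dense in a torus $H=T$. Take a $\UU$-line through $x_0$, with a coordinate $x$ for which $x_0$ is at infinity. Its intersection with $X$ is the complement in $\mathbb{P}^1$ of the zeros of distinct monic irreducible polynomials $P_j(x)$. On it we have $\varphi=\prod_j\mu_j(P_j(x))$ for some cocharacters $\mu_j$ of $T$.

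Fix $j$ and $a\in\UU^\times$. There is a monic separable polynomial $h$ of even degree with $h\equiv a\pmod{P_j}$ and $h\equiv1\pmod{P_l}$ for $l\ne j$. Indeed, let $P=\prod P_l$, and let $h_0$ be the solution of these congruences of degree $<\deg P$. Take $h=h_0+P\cdot(x^e+cx+c')$, where $e\ge2$ has the right parity, $c$ makes the derivative of $h_0/P+x^e+cx$ nonzero, and $-c'$ is not a critical value of this function. The roots $x_i$ of $h$ lie in $X(\UU)$, and the symmetry of the resultant gives
\[
\prod_i\varphi(x_i)=\mu_j(a^{\deg P_j}).
\]
As the line varies, the $\mu_j$ generate $T$. So finitely many of them span a subgroup of finite index in the cocharacter group $X_*(T)$, and $\Pi\supset[n]T(\UU)$ for some $n$.
\end{proof}

\begin{Proposition}\label{prop:nilp}
A nilpotent group $\Pi$ which is good over some $E$ is stable.
\end{Proposition}

\begin{proof}
Put $H=Z_1(\Pi)$. The closures of the subgroups by which we divide below are images of power maps or terms of lower central series. So they are defined over the fields $E_N$, and the quotients remain good.

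Suppose first that $\Pi$ is commutative. For large $a$, the group $T=[p^a]H$ is a torus. By (T) we may assume that $\Pi$ contains $[n]T(\UU)$, which is stable by Lemma \ref{lem:image}. After dividing by it, $H$ has finite exponent. Being connected, it is killed by some $p^b$. We use induction on $b$, the case $b=0$ being trivial. The smooth group $[p^{b-1}]H$ is killed by $p$, so it embeds over $E$ in a vector group \cite[Lemma B.1.10]{CGP}. By (A), $[p^{b-1}]\Pi$ is stable, and dividing by it lowers $b$.

Now suppose that $\Pi$, and hence $H$, has nilpotency class $c\ge2$. Let $\Pi'$ and $H'$ be the last nontrivial terms of their lower central series. The group $H'$ is commutative and unipotent, and the $c$-fold commutator factors through a morphism $\beta:(H/H^{\der})^c\to H'$. The image $S$ of $\Pi$ in $H/H^{\der}$ is stable by the commutative case. So for large $N$ the set $S^c$ is equivalent to $X(\UU_N)$, where $X=Z_N(S)^c$. Since $\beta(S^c)$ generates $\Pi'$, this group is equivalent to the group generated by $(R_N\beta)(X(\UU_N))$. The latter is stable by Lemma \ref{lem:generated} and the commutative case. Dividing by $\Pi'$ lowers $c$.
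\end{proof}

\section{Motives with commutative Galois groups}\label{sec:comm}

Let $\UU$ be an ultrapower of $\Fs$ with respect to a nonprincipal ultrafilter on $\mathbb{N}$. It is separably closed with $p$-basis $t$, and any decreasing sequence of nonempty definable sets over it has nonempty intersection. For a motive $M$ we put
\[
\Pi_M=\bigcap_NG_N(\UU_N)\subset\GL_r(\UU).
\]

\begin{Lemma}\label{lem:Pi}
For every $N$, the closure $Z_N(\Pi_M)$ is the base change of $G_N$ to $\UU_N$.
\end{Lemma}

\begin{proof}
Let $f$ be a nonzero regular function on this base change. By \eqref{eq:tower} and smoothness, the groups $G_{NN'}(\UU_{NN'})$ decrease with $N'$ and are dense in $G_N$. Their subsets defined by $f\ne0$ are definable and nonempty, so they have a common point.
\end{proof}

By \eqref{eq:functor}, the group $\psi(\Pi_M)$ is equivalent to $\Pi_{\psi(M)}$. The goal of this section is to prove that $\Pi_M$ is good over $F$.

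\subsection{Weights and Frobenius descent}
The \emph{orbit} of $\xi\in\mathbb{P}^1(\Kb)$ is the set $\{\xi^{q^i}\mid i\in\mathbb{Z}\}$. Let $\xi\in\Kb\setminus\Fqb$, so that the orbit is infinite. Put $\cO_\xi=\Kb[[t-\xi]]$, which contains $F$, and
\[
\Phi_{[m]}=\sigma^m(\Phi)\,\sigma^{m-1}(\Phi)\cdots\sigma^{-m}(\Phi)=\sigma^{m+1}(\Psi)\,\sigma^{-m}(\Psi)^{-1}.
\]
For any $B\in\GL_r(k)$ we have $\sigma^iB\in\GL_r(\cO_\xi)$ when $|i|$ is large. So the elementary divisors of $\Phi_{[m]}$ over $\cO_\xi$, for large $m$, depend neither on $m$ nor on the basis of $M$. We call their exponents the \emph{weights} of $M$ at $\xi$. We say that $M$ is \emph{regular} if all its weights vanish at all such $\xi$. Regularity passes to direct sums, tensor products, duals, subquotients, and to the motives $M_N$.

If $G$ is reductive, Lemma \ref{lem:push} allows us to take $\Psi\in G(\LL)$ and $\Phi\in G(k)$. By Hensel's lemma there is an $F$-embedding $\iota:\Fs\to\cO_\xi$. The Cartan decomposition gives a cocharacter $\mu_{\xi,\iota}$ of $G$ over $\Fs$, unique up to conjugacy, such that
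\begin{equation}\label{eq:mu}
\Phi_{[m]}\in G(\cO_\xi)\,\mu_{\xi,\iota}(t-\xi)\,G(\cO_\xi)\qquad(m\gg0).
\end{equation}
Changing $\iota$ produces all Galois conjugates of $\mu_{\xi,\iota}$. The set of these conjugates depends only on the orbit of $\xi$.

We say that $M$ \emph{descends to $k_N$} if it has a matrix in $\GL_r(k_N)$. Its weights are then divisible by $N$.

\begin{Lemma}\label{lem:descent}
\begin{enumerate}
\item Let $\psi:G\to\GL(V)$ be a representation. If $V$ has a $G_N$-stable $F_N$-subspace $V'$ with $F\otimes_{F_N}V'=V$, then $\psi(M)$ descends to $k_N$.
\item A motive which descends to $k_N$ for every $N$ has trivial Galois group.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Apply Lemma \ref{lem:push} to $M_N$ and $V'$. In a basis of $V'$, this gives a trivialization $\Psi'$ over $\LL_N$, of a matrix over $k_N$, with $\gamma_{\Psi'}=\psi(\gamma_\Psi)$. Now use the uniqueness in that lemma.

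(2) We construct a lattice in the completion of $M$ at each point of $\mathbb{P}^1(\Kb)$, so that $\sigma$ permutes these lattices and almost all of them are standard, that is, spanned by a fixed basis of $M$. Standard lattices work on all but finitely many orbits.

All weights vanish, since they are divisible by every $N$. So on an infinite orbit we may transport the standard lattice from a point far out at one end, and it is standard again far out at the other end.

Let $\xi$ lie in an orbit of finite length $e$, and let $z$ be $t-\xi$, or $1/t$ if $\xi=\infty$. The Dieudonn\'e-Manin slopes of $\sigma^e$ on $M\otimes_k\Kb((z))$ are rational numbers with denominators at most $r$ \cite[\S2.4]{Lau}. Since this isocrystal comes from one over $\Kb((z^N))$, its slopes lie in $(N/r!)\mathbb{Z}$ for every $N$. Hence they vanish, and some lattice is mapped onto itself by $\sigma^e$. We transport it around the orbit.

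The lattices define a vector bundle $\mathcal{E}$ on $\mathbb{P}^1_{\Kb}$ with generic fibre $M$. The operator $\sigma$ acts bijectively on the finite-dimensional space $H^0(\mathcal{E}(n\infty))$, which spans $M$ for large $n$. By Lang's theorem this space has a $\sigma$-fixed basis. So $M$ has one too, and $G=1$.
\end{proof}

\subsection{Vector groups}
We need two elementary facts on partial fractions. First, $\sigma-1$ is surjective on $F\otimes_{\Fq}\Kb$, the ring of rational functions whose finite poles lie in $\Fqb$. Hence, modulo $(\sigma-1)k$, every element of $k$ is a sum of polar parts at prescribed representatives of the infinite orbits. Second, if $f$ has a finite nonzero number of poles on an infinite orbit, then $\sigma f-f$ has at least two poles on it, as one sees at the two extreme poles. This applies to $f\in k$, and also to $f\in\LL$ if the orbit lies in the closed unit disc.

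\begin{Proposition}\label{prop:vector}
If $G\subset\Ga^m$, then $\Pi_M$ is stable.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:push}, $\gamma_\Psi=1\otimes f-f\otimes1$ for some $f\in\LL^m$ with $b=\sigma f-f\in k^m$. After changing $f$ by an element of $k^m$, the entries of $b$ are sums of polar parts at a finite set $\Xi$ of points in distinct infinite orbits. By the second fact we may assume $|\xi|>1$ for all $\xi\in\Xi$. We shall obtain $M$ from a motive whose groups $G_N$ can be computed.

Let $\cV=\bigoplus_{\xi\in\Xi}k/(k\cap\cO_\xi)$. Let $L\subset\Kb$ be a finite extension of $K$ with $\Xi\subset L_p$. Define $W(L,N)\subset\cV$ as the sum of the spaces of classes $P(t)/(t-\xi)^N$ with $P\in L_N[t]$. The $\xi$-component is isomorphic to $L_N[t]/(t^N-\xi^N)=L_N\otimes_{F_N}F$, where $t^N$ acts on $L_N$ as $\xi^N$. So $W(L,N)$ is an $F$-vector space of dimension
\[
w(L)=\sum_{\xi\in\Xi}[L:\Fq(\xi)],
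\]
and it is spanned by the $N$-th powers of the elements of $W(L,1)$. The elements of $W(L,Np)$ with poles of order $\le N$ form the subspace $W(L_p,N)$ of $W(L,N)$, which is defined in the same way and has dimension $w(L)/p$. Therefore
\begin{equation}\label{eq:growth}
\dim_F\sum_{i\le j}W(L,p^i)=w(L)+j(1-1/p)\,w(L).
\end{equation}

Choose a tuple $c$ of functions $u/(t-\xi)$, with $u\in L$ and $\xi\in\Xi$, which spans $W(L,1)$ over $F$. Since $\sigma-1$ is surjective on $\TT$, we can solve $\sigma g-g=c$ in $\TT$. This defines a motive $M'$ whose Galois group $G'$ lies in a vector group. For an additive polynomial $P$ over $F$, the two facts above give
\[
P|_{G'}=0\iff P(g)\in k\iff P(c)\in(\sigma-1)k\iff P(c)=0\text{ in }\cV .
\]
So \eqref{eq:growth} is the dimension of the space of functions on $G'$ given by additive polynomials of degree $\le p^j$. That dimension is also $j\dim G'+O(1)$, because over $\overline F$ the group $G'$ is a vector group whose additive functions are generated by the coordinates. Thus $\dim G'=(1-1/p)w(L)$.

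The identity
\[
\frac{u}{t-\xi}=\sum_{l<N}t^l\left(\frac{(u\xi^{N-1-l})^{1/N}}{t-\xi}\right)^{N}
\]
shows that the $N$-th roots of the level $N$ coordinates of $c$ span $W(L^{1/N},1)$ over $F$. The same computation, applied to $M'_N$, therefore gives
\[
\dim G_N(M')=(1-1/p)\,w(L^{1/N})=N\dim G'.
\]
Hence $\Pi_{M'}$ is equivalent to $G'(\UU)$.

Finally, choose $N$ and then $L$ so large that the entries of $b$ lie in $W(L,N)$. Then $b=P(c)$ in $\cV^m$ for an additive polynomial map $P$ over $F$, and so $f-P(g)\in k^m$. By \eqref{eq:functor}, $\Pi_M$ is equivalent to $P(G'(\UU))$, which is stable by Lemma \ref{lem:image}.
\end{proof}

\subsection{Tori}

\begin{Lemma}\label{lem:regular}
If $M$ is regular and $G$ is commutative, then $G=1$.
\end{Lemma}

\begin{proof}
Let $\chi:G\to\Ga$ be a homomorphism. The motive $\chi(M)$ is regular, and it is given by a sum $b$ of polar parts at points in distinct infinite orbits. At each of these points $\sum_{|i|\le m}\sigma^ib$ has the same polar part as $b$. So $b=0$ and $\chi=0$.

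The same applies to each $M_N$. Thus the commutative group $G_N$ has no nonzero homomorphism to $\Ga$, and it is a torus. Representations of a torus descend along purely inseparable extensions, so $F^r$ has a $G_N$-stable $F_N$-form. Now apply Lemma \ref{lem:descent}.
\end{proof}

\begin{Proposition}\label{prop:torus}
Suppose that $G=T$ is a torus. Let $\Lambda\subset X_*(T)$ be generated by all the $\mu_{\xi,\iota}$, and let $\Delta\subset T(\UU)$ be generated by the groups $\mu(\UU^\times)$ with $\mu\in\Lambda$. Then $\Pi_M$ is equivalent to $\Delta$. In particular, $\Lambda$ has finite index $n$ in $X_*(T)$, and $\Delta\supset[n]T(\UU)$.
\end{Proposition}

\begin{proof}
Fix $N$, and let $\psi:R_NT\to Q=R_NT/G_N$ be the projection. By \eqref{eq:tower}, $Q$ is unipotent. Let $\mu=\mu_{\xi,\iota}$ and $E=(\Fs)_N$. We first show that the $E$-homomorphism $\nu=\psi\circ R_N\mu:R_N\Gm\to Q$ is trivial.

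Since $\psi(\gamma_\Psi)=1$, the point $g=\psi(\Psi)$ lies in $Q(k_N)$. Hence $\psi(\Phi_{[m]})=\sigma^{m+1}(g)\sigma^{-m}(g)^{-1}$ lies in $Q((\cO_\xi)_N)$ for large $m$. As $T(\cO_\xi)=(R_NT)((\cO_\xi)_N)$, equation \eqref{eq:mu} yields
\begin{equation}\label{eq:integral}
\nu(t-\xi)\in Q((\cO_\xi)_N).
\end{equation}
Consider the rational map $x\mapsto\nu(t-x)$ from $\mathbb{P}^1_E$ to $Q$. It is regular on $\mathbb{A}^1$ away from the irreducible divisor $x^N=t^N$. Since $Q$ is unipotent, $\nu$ kills the scalars $\Gm\subset R_N\Gm$. So $\nu(t-x)=\nu(1-t/x)$ is regular at infinity, with value $1$.

Suppose that one of its coordinates is $h(x)/(x^N-t^N)^e$, with $e>0$ and $h\in E[x]$ prime to $x^N-t^N$. Then $h(t)\ne0$ in $\Fs$. The reduction of $\iota$ modulo $t-\xi$ is a field embedding $\Fs\to\Kb$ which sends $t$ to $\xi$. So $(\iota h)(\xi)$ is a unit of $\cO_\xi$, and this coordinate of $\nu(t-\xi)$ has a pole, contrary to \eqref{eq:integral}. Our map is therefore a morphism from $\mathbb{P}^1$ to an affine variety, and it is constantly $1$. Every geometric point of $R_N\Gm$ is a polynomial in $t$, hence a product of a scalar and of factors $t-x$. So $\nu=1$.

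We have shown that $H=Z_N(\Delta)$ is contained in $G_N$. It is defined over $F_N$ because $\Lambda$ is Galois stable. The images of $\Phi$ and $\Psi$ in $R_NT/H$ define a motive of level $N$ with Galois group $G_N/H$. This motive is regular by \eqref{eq:mu}, so $G_N=H$ by Lemma \ref{lem:regular}. For $N=1$ this says that $\Lambda$ has finite index.
\end{proof}

\begin{Corollary}\label{cor:nilp}
If $G$ is nilpotent, then $\Pi_M$ is stable.
\end{Corollary}

\begin{proof}
Propositions \ref{prop:vector} and \ref{prop:torus}, applied to the motives $\psi(M_N)$, show that $\Pi_M$ is good over $F$. Now use Proposition \ref{prop:nilp}.
\end{proof}

\section{Prolongations of arbitrary $t$-motives}\label{sec:general}

\subsection{The Lie algebras}
The next lemma bounds how far a nontrivial simple representation can descend along Frobenius.

\begin{Lemma}\label{lem:algebra}
Let $\psi:G\to\GL(V)$ be a nontrivial simple representation over $F$. There is a power $N_0$ of $p$ such that, for every $N$, every $G_N$-stable $F_N$-subspace of $V$ is an $F_{N_0}$-subspace. If $\psi(M)$ has a weight prime to $p$, we can take $N_0=1$.
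\end{Lemma}

\begin{proof}
Let $\cA(N)$ be the smallest $F_N$-subspace of $\End_F(V)$ through which $G_N$ maps. It is a subalgebra, and the $G_N$-stable $F_N$-subspaces of $V$ are the $\cA(N)$-submodules. It is also the smallest $F_N$-subspace whose tensor product with $\LL_N\otimes_{k_N}\LL_N$ contains $\psi(\gamma_\Psi)$. Hence
\[
\cA(N')=F_{N'}\cdot\cA(N)\qquad(N'\le N).
\]
The algebra $\cA(1)$ has a faithful simple module, so it is simple. Let the field $E$ be its centre. The radical of $\cA(N)$ generates a nilpotent ideal of $\cA(1)$, and the centre $E(N)$ of $\cA(N)$ lies in $E$. So $\cA(N)$ is simple as well. The surjection
\[
\cA(N)\otimes_{E(N)}E(N)F_{N'}\longrightarrow\cA(N')
\]
has a simple source and is therefore bijective. This gives
\begin{equation}\label{eq:centre}
E(N')=E(N)F_{N'},\qquad \dim_{E(N)}\cA(N)=\dim_E\cA(1).
\end{equation}
In particular $E_N\subset E(N)\subset E$. Since $E$ is a function field of one variable over a finite field, $E(N)=E_{n(N)}$ for some power $n(N)\le N$ of $p$.

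Suppose that $n(N)\ge N'$ for some $N$. Then $E(N')=E_{N'}$ by \eqref{eq:centre}, and so $\dim_{F_{N'}}\cA(N')=\dim_F\cA(1)$. Thus $\cA(N')$ is a $G_{N'}$-stable $F_{N'}$-form of $\cA(1)$, on which $G$ acts by left multiplication. This representation is a direct sum of copies of $V$. By Lemma \ref{lem:descent}(1), the corresponding sum of copies of $\psi(M)$ descends to $k_{N'}$.

By Lemma \ref{lem:descent}(2) this cannot happen for all $N'$. If there is a weight prime to $p$, it cannot happen for $N'=p$. So $n(N)$ is bounded by some $N_0$, which is $1$ in the latter case, and $\cA(N)\supset F_{N_0}$ for all $N$.
\end{proof}

Put $\fg=\Lie G$ and $\fg(N)=\Lie G_N$. The Lie algebra of $R_NG$ is $\fg$, regarded over $F_N$. So by \eqref{eq:tower} the $\fg(N)$ form a decreasing chain of subgroups of $\fg$, and $\fg(N)$ is a $G_N$-stable $F_N$-subspace.

\begin{Lemma}\label{lem:Lie}
After replacing $M$ by $M_{N_1}$ for a suitable $N_1$, the following holds:
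\begin{itemize}
\item[$(*)$] for every $N$, all composition factors of the $G_N$-module $\fg/\fg(N)$ are trivial.
\end{itemize}
\end{Lemma}

\begin{proof}
Choose a composition series of the $G$-module $\fg$, with factors $V_i$. Let $V_i(N)\subset V_i$ be the graded pieces of the induced filtration on $\fg(N)$. They decrease with $N$. If $V_i$ is nontrivial, Lemma \ref{lem:algebra} shows that they are finite-dimensional vector spaces over one fixed field $F_{N_0}$. So there is $N_1$ such that they are constant for $N\ge N_1$, for all nontrivial $V_i$. For such $N$, the module $\fg(N_1)/\fg(N)$ is filtered by subquotients of the trivial factors $V_i$.
\end{proof}

\subsection{Stabilization of the $t$-motivic Galois groups}
We recall some structure theory, valid for every smooth connected affine group $G$ over $\UU$ (\cite[\S2.1 and Proposition A.2.10]{CGP}). A cocharacter $\lambda$ defines a split unipotent subgroup $U_G(\lambda)$, whose Lie algebra is the part of $\fg$ of positive weight. Choose a maximal torus, and a cocharacter $\lambda_0$ of it which has the same centralizer $C$ as the torus. The Cartan subgroup $C$ is nilpotent. With $U^{\pm}=U_G(\pm\lambda_0)$, multiplication $U^-\times C\times U^+\to G$ is an open immersion. All maximal tori are conjugate under $G(\UU)$.

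Let $G^+\subset G(\UU)$ be the subgroup generated by $U^+(\UU)$ and $U^-(\UU)$. It is normalized by $C(\UU)$, and the points of the open cell generate $G(\UU)$. So $G^+$ is normal in $G(\UU)$, and $G(\UU)/G^+$ is nilpotent.

\begin{Lemma}\label{lem:plus}
The group $G^+$ is stable.
\end{Lemma}

\begin{proof}
Let $X\subset U^+\times U^-$ be the open set of pairs $(u,v)$ with $uv\in U^-CU^+$, and let $\varphi:X\to C$ give the middle component of $uv$. The variety $X$ is open in an affine space, and $\varphi(1,1)=1$. So the group $\Delta$ generated by $\varphi(X(\UU))$ is connected and stable, by Lemma \ref{lem:generated} and Proposition \ref{prop:nilp}. Clearly $\Delta\subset G^+$.

Put $Y=U^-(\UU)\,\Delta\,U^+(\UU)\subset G^+$. Then $Z_N(Y)$ is the closure of the irreducible locally closed subvariety $R_NU^-\times Z_N(\Delta)\times R_NU^+$ of $R_NG$. A product $(v_1\delta_1u_1)(v_2\delta_2u_2)$ of two elements of $Y$ lies in $Y$ whenever $(u_1,v_2)\in X$, and such pairs are dense in $Z_N(Y)\times Z_N(Y)$. So $Z_N(Y)$ is closed under multiplication. As it contains $U^\pm(\UU)$, it equals $Z_N(G^+)$. Hence
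\[
d_N(G^+)=N(\dim U^-+\dim U^+)+d_N(\Delta).\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:contains}
If $(*)$ holds, then $G^+\subset\Pi_M$, and $Z_N(G^+)$ is the last term of the lower central series of $G_N$.
\end{Lemma}

\begin{proof}
Let $S$ be a maximal torus of $G_N$ over $\UU_N$. The map $(G_N)_{\UU}\to G_{\UU}$ is surjective with unipotent kernel, so it identifies $S_{\UU}$ with a maximal torus of $G_{\UU}$. Hence some cocharacter $\lambda$ of $S$ maps to a $G(\UU)$-conjugate $\lambda'$ of $\lambda_0$. By \cite[Proposition 2.1.13]{CGP},
\[
U_{G_N}(\pm\lambda)\subset U_{R_NG}(\pm\lambda)=R_NU_G(\pm\lambda').
\]
By $(*)$, the torus $S$ acts trivially on $\fg/\fg(N)$. So these smooth connected groups have the same Lie algebra, and they are equal. Their rational points generate a conjugate of $G^+$, which is $G^+$ itself. Thus $G^+\subset G_N(\UU_N)$ for all $N$.

The quotient $G_N/Z_N(G^+)$ is nilpotent because $\Pi_M/G^+$ is. Conversely, $Z_N(G^+)$ is generated by the groups $U_{G_N}(\pm\lambda)$. These die in every nilpotent quotient of $G_N$, since tori are central there.
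\end{proof}

\begin{Theorem}\label{thm:main}
For every rigid analytically trivial pre-$t$-motive $M$, there is a power $N$ of $p$ such that
\[
G_{NN'}=R_{N'}G_N\qquad\text{for all powers $N'$ of $p$.}
\]
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:Pi}, we must show that $\Pi_M$ is stable. By Lemma \ref{lem:Lie} we may assume $(*)$. Then $G^+$ is a stable normal subgroup of $\Pi_M$, by Lemmas \ref{lem:plus} and \ref{lem:contains}, and we divide by it. It remains to show, for a large $N$, that the image of $\Pi_M$ in $G_N/Z_N(G^+)$ is stable. By Lemma \ref{lem:contains}, this quotient is nilpotent and defined over $F_N$. So it is the Galois group of a motive $M'$ of level $N$, and the image of $\Pi_M$ is equivalent to $\Pi_{M'}$. Corollary \ref{cor:nilp} finishes the proof.
\end{proof}

\subsection{Explicit descriptions in the reductive case}
Let $M$ come from an admissible pair, and suppose that $G$ is reductive. The weights vanish outside the orbit of $\theta$. We call $\mu=\mu_{\theta,\iota}$ the \emph{Hodge cocharacter}. By Proposition \ref{prop:torus}, the Galois conjugates of its image in the torus $T=G/G^{\der}$ span a sublattice $\Lambda$ of finite index in $X_*(T)$. Let $p^{a_1},\dots,p^{a_s}$ be the $p$-parts of its elementary divisors, where $s=\dim T$.

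\begin{Theorem}\label{thm:reductive}
Assume that
\begin{enumerate}
\item $p$ does not divide the order of the fundamental group of $G^{\der}$;
\item $p$ exceeds the multiplicity of every edge of the Dynkin diagram of $G$;
\item every $F$-simple factor of $G^{\der}$ has a root $\alpha$ with $p\nmid\langle\alpha,\mu\rangle$.
\end{enumerate}
Then Theorem \ref{thm:main} holds for every $N$ divisible by all the $p^{a_i}$, and for such $N$
\[
\dim G_N=N\bigl(\dim G^{\der}+p^{-a_1}+\cdots+p^{-a_s}\bigr).
\]
\end{Theorem}

\begin{proof}
By (2), each $F$-simple factor of $G^{\der}$ contributes exactly one nontrivial composition factor $V$ to $\fg$, and all roots of that factor occur in $V$ (see \cite[\S1]{Pink}). By (3), the motive attached to $V$ has a weight prime to $p$. So by Lemma \ref{lem:algebra} the graded piece of $\fg(N)$ in $V$ is an $F$-subspace. It is then a $G$-submodule, and equals $0$ or $V$. If it were $0$, the subtorus of a maximal torus of $G_N$ corresponding to this factor would act trivially on $\fg(N)$. It would be central in $G_N$, and hence in $G$, which is absurd.

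Thus $(*)$ holds for $M$ itself, and $G^+\subset\Pi_M$. By (1) we have $G^+=G^{\der}(\UU)$. By Proposition \ref{prop:torus}, in suitable coordinates the image of $\Pi_M$ in $T$ is equivalent to $\prod_i(\UU_{p^{a_i}})^\times$, whose $d_N$ is $\sum_iN/p^{a_i}$. Now apply Lemma \ref{lem:ext}.
\end{proof}

\begin{Example}\label{ex:Drinfeld}
Let $M$ be the direct sum of the motives of finitely many Drinfeld modules over $\Ks$. Their endomorphism fields embed in $\Ks$, so they are separable over $F$. By \cite{CP}, over $\Fs$ the group $G$ lies in a product $\prod_j\GL_{n_j}$ and surjects onto each factor. So it is reductive, with simple factors of type $A$. For each $j$, some conjugate of $\mu$ has weights $(1,0,\dots,0)$ in $\GL_{n_j}$.

If $n_j\ge2$, exactly one simple factor of the simply connected cover of $G^{\der}$ maps onto $\SL_{n_j}$. It does so by a $p^e$-power Frobenius followed by an isomorphism, and the roots of $\GL_{n_j}$ pull back to $p^e$ times its roots. The weights of $\mu$ force $e=0$ and give (3). It follows also that the cover embeds in $\prod_j\SL_{n_j}$, which gives (1). Hence Theorem \ref{thm:reductive} applies for every $p$.

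The $a_i$ need not vanish here. Let $p=2$, and take a biquadratic Galois extension of $F$ with one place above $\infty$. Take three Drinfeld modules of rank $2$ with complex multiplication by its three quadratic subfields. Pairing with the four conjugates of $\mu$ identifies the character group of $G$ with the lattice in $\mathbb{Z}^4$ spanned by the permutations of $(1,1,0,0)$, which has index $2$. So $\dim G=4$, whereas $\dim G_N=7N/2$ for $N\ge2$. Thus the first derivatives of the periods satisfy a relation which does not come from differentiating relations among the periods.
\end{Example}

\subsection{Transcendence results and some remarks}

\begin{Lemma}\label{lem:field}
Let $\cF\subset\cK$ be fields with a common $p$-basis $x$. For a tuple $\omega$ in $\cK$, put $D_\omega(n)=\trdeg_{\cF}\cF(\partial^{(j)}\omega\mid j<n)$. Then $D_\omega(nN)\le nD_\omega(N)$ for all $n$ and $N$. If $D_\omega(NN')=N'D_\omega(N)$ for all $N'$, then the three assertions of Theorem \ref{thmB} hold over $\cF$, with this $N$ and $d=D_\omega(N)$.
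\end{Lemma}

\begin{proof}
Write $\omega_i=\sum_{l<N}x^l\omega_{i,l}^N$. We have $\partial^{(Nj)}(h^N)=(\partial^{(j)}h)^N$, and $\partial^{(j)}(h^N)=0$ if $N\nmid j$. Together with \eqref{eq:hyper}, this shows that the two families
\begin{equation}\label{eq:families}
(\partial^{(j)}\omega_i)_{j<nN}\qquad\text{and}\qquad\bigl((\partial^{(j)}\omega_{i,l})^N\bigr)_{l<N,\ j<n}
\end{equation}
are related by an invertible linear transformation over $\mathbb{F}_p[x]$, which is independent of $\omega$.

The extension $\cK/\cF$ is separable. So we can choose among the $\omega_{i,l}$ a separating transcendence basis $z_1,\dots,z_d$ of the field which they generate over $\cF$, and $d=D_\omega(N)$. Differentiating separable equations, we see that the $\partial^{(j)}\omega_{i,l}$ with $j<n$ are algebraic over the $nd$ elements $\partial^{(j)}z_a$ with $j<n$. This proves the inequality. If it is an equality for arbitrarily large $n$, then all the $\partial^{(j)}z_a$ are algebraically independent, which gives (1) and (2).

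For (3), use \eqref{eq:families} to write the ring of hyperdifferential polynomials as $\cF[Y_{i,l,j}]$, where $Y_{i,l,j}=\partial^{(Nj)}Y_{i,l,0}$ stands for $(\partial^{(j)}\omega_{i,l})^N$. Let $I\subset\cF_N[Y_{i,l,0}]$ be the finitely generated ideal of relations among the $\omega_{i,l}^N$. Call a variable \emph{basic} if its pair $(i,l)$ belongs to some $z_a$. By separability, there are elements $P_1,\dots,P_{mN-d}$ of $I$ whose Jacobian determinant $s$ with respect to the nonbasic $Y_{i,l,0}$ does not vanish at $\omega$.

Let $B$ be the quotient of $\cF[Y_{i,l,j}][1/s]$ by $I$ and its hyperderivatives. For $j\ge1$, the equations $\partial^{(Nj)}P_e=0$ express the nonbasic $Y_{i,l,j}$ through the basic ones and variables with smaller $j$. So $B$ is generated by $(\cF[Y_{i,l,0}]/(I))[1/s]$ and the basic variables with $j\ge1$. The former ring embeds in $\cK$, because $\cF$ and $\cK_N$ are linearly disjoint over $\cF_N$. The latter variables map to elements which are algebraically independent over it. Hence $B\to\cK$ is injective, and this is (3).
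\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Theorem \ref{thm:main} and \eqref{eq:dim}, Lemma \ref{lem:field} applies to $k\subset\LL$ and the entries of $\Psi$, with $d=\dim G_N$. So $\dim\Gamma_{\rho_{nN-1}M}=nd$ for all $n$. Since $\alpha_j=(\partial_t^{(j)}\Psi)(\theta)$, the result follows from Theorem \ref{thm:Pap} applied to $\rho_{nN-1}M$.
\end{proof}

To pass from $t$ to $\theta$ we use a comparison of the kind established in \cite{NP}. We include a short proof of the form that we need.

\begin{Lemma}\label{lem:compare}
Let $(\Phi,\Psi)$ be admissible with $\Phi\in\Mat_r(\Ks[t])$. Then $\Psi(\theta)$ has entries in $\Kis$, and for every $N$
\[
\Ks\bigl(\partial_\theta^{(j)}(\Psi(\theta))\mid j<N\bigr)=\Ks(\alpha_j\mid j<N).
\]
\end{Lemma}

\begin{proof}
We have $\Psi=B\Psi^{(m)}$, where $B=\Phi^{(1)}\cdots\Phi^{(m)}\in\Mat_r(\Ks[t])$ and $\det B(\theta)\ne0$. The coefficients of $\Psi$ lie in a finite extension of $K_\infty$ \cite[Proposition 3.1.3]{ABP}. So for large $m$ those of $\Psi^{(m)}$ lie in $E_N$, for a finite separable extension $E$ of $K_\infty$. This gives the first claim.

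Write $\Psi^{(m)}=\sum_{l<N}t^l\Theta_l$, where the $\Theta_l$ are entire series in $t^N$. The entries of $\Theta_l(\theta)$ lie in the complete field $E_N$. By \eqref{eq:hyper},
\[
(\partial_t^{(j)}\Psi^{(m)})(\theta)=\sum_{l<N}\binom{l}{j}\theta^{l-j}\Theta_l(\theta)=\partial_\theta^{(j)}\bigl(\Psi^{(m)}(\theta)\bigr)\qquad(j<N).
\]
By the Leibniz rule, neither field in the statement changes when $\Psi$ is replaced by $\Psi^{(m)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We use Lemma \ref{lem:field} for the fields $\Ks\subset\Kis$, which have $p$-basis $\theta$. It suffices to show that $D_\omega(N)/N$ is constant for large $N$.

Taking direct sums, we find one admissible pair such that $\omega$ is algebraic over $K(\Psi(\theta))$. Raising all entries of $\Phi$ and $\Psi$ to a suitable power $p^a$, we may assume that $\Phi\in\Mat_r(\Ks[t])$. By Theorem \ref{thmA} and Lemmas \ref{lem:compare} and \ref{lem:field}, there is a tuple $z=(z_1,\dots,z_e)$ in $\Kis$ such that
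\begin{equation}\label{eq:free}
D_z(n)=ne\ \text{ for all }n,\qquad \Psi(\theta)\text{ is algebraic over }K(z).
\end{equation}
Since $D_{\omega^p}(pN)=D_\omega(N)$, we may also assume that $\omega$ is separable over $\Ks(z)$.

Let $X$ be a smooth irreducible variety over $\Ks$ with function field $\Ks(z,\omega)$, on which $z$ and $\omega$ are regular. It has dimension $e$, and $\omega$ defines a morphism $\varphi:X\to\mathbb{A}^m$. Regard the tautological point of $X(\Kis)$ as a point of $R_NX$. Its residue field contains the level $N$ coordinates of $z$, which have transcendence degree $Ne=\dim R_NX$. So it is the generic point of $R_NX$. Its image $\omega$ is therefore the generic point of $Z_N(\varphi(X(\Ks)))$, and
\[
D_\omega(N)=d_N\bigl(\varphi(X(\Ks))\bigr).
\]
Lemma \ref{lem:image}, with $\UU=\Ks$, completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
In Theorem \ref{thmB} we have $d\ge\trdeg_KK(\omega)=1$, which gives the first claim. If $\omega\in K_\infty$ and $z_1=\omega_{1,l}$, then $\theta^lz_1^N$ is the sum of the $c_n\theta^n$ with $n\equiv l\pmod N$. Up to powers of $\theta$, the sums over the subclasses modulo $Np^b$ are the $N$-th powers of the level $p^b$ coordinates of $z_1$. These are algebraically independent by \eqref{eq:hyper}.
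\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
Let $\cF\subset\Kis$ be generated over $\Ks$ by the $N$-th roots of the level $N$ coordinates of $\eta$, for all $N$. This field has $p$-basis $\theta$ and finite transcendence degree $c$ over $K$. Any finite set of periods is algebraic over $K(z)$ for a tuple $z$ as in \eqref{eq:free}. The inequality of Lemma \ref{lem:field}, applied over $\cF$, gives
\[
Ne-c\le\trdeg_{\cF}\cF(\partial_\theta^{(j)}z\mid j<N)\le N\trdeg_{\cF}\cF(z)
\]
for all $N$. So $z$ is algebraically independent over $\cF$, and the first claim follows.

Each of the two examples $\eta$ is, for every $N$, the product of an element of $\Ks$ and an $N$-th power in $\Kis$. For $(1+1/\theta)^y$, one writes $y=y_0+Ny_1$ with $y_0\in\mathbb{Z}$. For the Tate parameter, one notes that the $N$-torsion of the curve is already over $\Ks$ an extension of $\mathbb{Z}/N$ by the group scheme of $N$-th roots of unity, and that $\eta$ represents the Kummer class of this extension over $\Kis$. In both cases all hyperderivatives of $\eta$ lie in $\Ks\cdot\eta$. As $\eta$ is transcendental over $K$ by \cite{MvdP,Vol}, it is transcendental over $\cP$.
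\end{proof}

\begin{Remark}
\begin{enumerate}
\item The passage from $\omega$ to its components in Theorem \ref{thmB} cannot be avoided. For $\omega=\tilde\pi^{p^e}$, all hyperderivatives whose order is not divisible by $p^e$ vanish.
\item Under the hypotheses of Theorem \ref{thm:reductive}, one can take $N=\max_ip^{a_i}$ (or $N=1$ if $T$ is trivial) and $d=\dim G_N$ in Theorem \ref{thmA}. If $\Phi$ is defined over $\Ks$, Lemma \ref{lem:compare} shows that the same values work in Theorem \ref{thmB} for the entries of $\Psi(\theta)$.
\item Our arguments leave open the problem of bounding $N$ explicitly in terms of $\Phi$ for a general Galois group.
\end{enumerate}
\end{Remark}

\begin{thebibliography}{99}

\bibitem{And} G.~W. Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory \textbf{80} (2000).

\bibitem{ABP} G.~W. Anderson, W.~D. Brownawell and M.~A. Papanikolas, \emph{Determination of the algebraic relations among special $\Gamma$-values in positive characteristic}, Ann. of Math. \textbf{160} (2004).

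\bibitem{AT} G.~W. Anderson and D.~S. Thakur, \emph{Multizeta values for $\Fq[t]$, their period interpretation, and relations between them}, Int. Math. Res. Not. (2009).

\bibitem{BS} A. Borel and T.~A. Springer, \emph{Rationality properties of linear algebraic groups II}, T\^ohoku Math. J. \textbf{20} (1968).

\bibitem{BD} E. Bouscaren and F. Delon, \emph{Groups definable in separably closed fields}, Trans. Amer. Math. Soc. \textbf{354} (2002).

\bibitem{BrD} W.~D. Brownawell and L. Denis, \emph{Linear independence and divided derivatives of a Drinfeld module II}, Proc. Amer. Math. Soc. \textbf{128} (2000).

\bibitem{Cas} P.~J. Cassidy, \emph{The classification of the semisimple differential algebraic groups and the linear semisimple differential algebraic Lie algebras}, J. Algebra \textbf{121} (1989).

\bibitem{Cha} C.-Y. Chang, \emph{Linear independence of monomials of multizeta values in positive characteristic}, Compos. Math. \textbf{150} (2014).

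\bibitem{CCM} C.-Y. Chang, Y.-T. Chen and Y. Mishiba, \emph{On Thakur's basis conjecture for multiple zeta values in positive characteristic}, Forum Math. Pi \textbf{11} (2023).

\bibitem{CP} C.-Y. Chang and M.~A. Papanikolas, \emph{Algebraic independence of periods and logarithms of Drinfeld modules}, J. Amer. Math. Soc. \textbf{25} (2012).

\bibitem{Chr} G. Christol, \emph{Ensembles presque p\'eriodiques $k$-reconnaissables}, Theoret. Comput. Sci. \textbf{9} (1979).

\bibitem{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.

\bibitem{Del} F. Delon, \emph{Id\'eaux et types sur les corps s\'eparablement clos}, M\'em. Soc. Math. France \textbf{33} (1988).

\bibitem{Den} L. Denis, \emph{Ind\'ependance alg\'ebrique des d\'eriv\'ees d'une p\'eriode du module de Carlitz}, J. Austral. Math. Soc. \textbf{69} (2000).

\bibitem{GM} Q. Gazda and A. Maurischat, \emph{Carlitz twists: their motivic cohomology, regulators, zeta values and polylogarithms}, arXiv:2212.02972.

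\bibitem{GHT} O. Gezmi\c{s}, F.-J. Huang and H.-C. Tsui, \emph{On periods of tensor powers of rank one Drinfeld modules}, arXiv:2612.44140.

\bibitem{HS} C. Hardouin and M.~F. Singer, \emph{Differential Galois theory of linear difference equations}, Math. Ann. \textbf{342} (2008).

\bibitem{IKLNP} B.-H. Im, H. Kim, K.~N. Le, T. Ngo Dac and L.~H. Pham, \emph{Zagier-Hoffman's conjectures in positive characteristic}, Forum Math. Pi \textbf{12} (2024).

\bibitem{Lai} L. Lai, \emph{A polynomial basis for the multizeta algebra in positive characteristic}, arXiv:2609.24773.

\bibitem{Lau} G. Laumon, \emph{Cohomology of Drinfeld modular varieties, Part I}, Cambridge Univ. Press, 1996.

\bibitem{Mat} D. Matsuzuki, \emph{On algebraic independence of Taylor coefficients of certain Anderson-Thakur series}, arXiv preprint, April 2024.

\bibitem{Mau18} A. Maurischat, \emph{Prolongations of $t$-motives and algebraic independence of periods}, Doc. Math. \textbf{23} (2018).

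\bibitem{Mau22} A. Maurischat, \emph{Algebraic independence of the Carlitz period and its hyperderivatives}, J. Number Theory \textbf{240} (2022).

\bibitem{MN} A. Maurischat and C. Namoijam, \emph{Algebraic independence of periods of Anderson modules and their hyperderivatives}, arXiv:2609.24699.

\bibitem{MvdP} M. Mend\`es France and A.~J. van der Poorten, \emph{Automata and the arithmetic of formal power series}, Acta Arith. \textbf{46} (1986).

\bibitem{Nam} C. Namoijam, \emph{Algebraic relations among hyperderivatives of periods and logarithms of Drinfeld modules}, arXiv:2103.09485.

\bibitem{NP} C. Namoijam and M.~A. Papanikolas, \emph{Hyperderivatives of periods and quasi-periods for Anderson $t$-modules}, arXiv:2103.05836.

\bibitem{Pap} M.~A. Papanikolas, \emph{Tannakian duality for Anderson-Drinfeld motives and algebraic independence of Carlitz logarithms}, Invent. Math. \textbf{171} (2008).

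\bibitem{Pink} R. Pink, \emph{Compact subgroups of linear algebraic groups}, J. Algebra \textbf{206} (1998).

\bibitem{Tha} D.~S. Thakur, \emph{Function field arithmetic}, World Scientific, 2004.

\bibitem{Vol} J.~F. Voloch, \emph{Transcendence of elliptic modular functions in characteristic $p$}, J. Number Theory \textbf{58} (1996).

\end{thebibliography}

\end{document}
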